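\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\sse}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\dend}{\hspace*{\fill}$\diamond$}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Word equations with regular constraints\\
and the regular languages they express}
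\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we determine which regular languages can be expressed by word equations.
They are exactly the finite unions of products of languages of the forms $\{w\}$, $w^*$, and $\Sig^*$, and they are characterized by an inequality in the syntactic monoid.
Deciding expressibility is $\NL$-complete for deterministic automata and $\PSPACE$-complete for nondeterministic ones.
The characterization extends to equations with regular constraints, and it is effective for constraints from every variety of finite monoids with a decidable separation problem.
We also show how to decide whether two regular languages are separated by an expressible language.
\end{abstract}

\section{Introduction}\label{sec:intro}

A word equation can be read as a problem to be solved, or as a description of the words that solve it.
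This article is about the second reading.
We ask how much of the power of finite automata is already present in word equations, and we find that the answer depends on certain idempotents in a finite monoid.

\subsection{A Question}

Fix a finite alphabet $\Sig$ with at least two letters.
A language $L \sse \Sig^*$ is \emph{expressible} if there are a word equation $U = V$ and a variable $X$ such that $L$ is the set of values which $X$ takes in the solutions of $U = V$.
For instance, $Xab = abX$ expresses $(ab)^*$, and $X = YaaZ$ expresses $\Sig^*aa\Sig^*$.
The equation $X = YY$ expresses the squares, which do not form a regular language.
On the other hand, even a language as simple as $\{a,b\}^*$ is not expressible over $\Sig = \{a,b,c\}$.
The two classes are therefore incomparable, and one would like to know their intersection.
\begin{center}
\emph{Which regular languages are expressible by word equations,\\
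and can expressibility be decided from a finite automaton?}
\end{center}
Equivalently, we ask which regular constraints can be eliminated from a system of word equations at the price of further equations and variables.

\subsection{Historical Background}

Makanin~\cite{Mak77} proved that the satisfiability of word equations is decidable, and Schulz~\cite{Sch90} extended this to equations with regular constraints.
Length constraints, in contrast, have recently been shown to make the problem undecidable~\cite{Len26}.

That constraints add expressive power at all was shown by B\"uchi and Senger~\cite{BS88}, who gave early examples of properties that are not existentially definable from concatenation.
Karhum\"aki, Mignosi, and Plandowski~\cite{KMP00} turned expressibility into a systematic subject.
They showed that every existential formula can be replaced by a single equation with additional variables.
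They also developed tools for proving inexpressibility, based on factors of a solution that the equation does not tie to a constant, and applied them to several regular languages.

The question above was taken up in connection with string solving by Day, Ganesh, Grewal, and Manea~\cite{DGGM23}.
Together with Konefal~\cite{DGGKM24}, they answered it for \emph{thin} regular languages, that is, for those which avoid some factor, and they obtained partial results for the others.
To our knowledge, the general case has remained open.
Thompson, Schweikardt, and Freydenberger~\cite{TSF25} solved the corresponding problem for the logic $\mathsf{FC}$, in which existential and universal quantifiers range over the factors of a word.
That logic is closed under negation and defines all star-free languages, so their result does not apply to equations.

\subsection{Our Contribution}

We answer both parts of the question.
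Call an idempotent of the syntactic monoid \emph{branching} if it is the image of two distinct words of the same length.

\begin{theorem}\label{thm:intro}
Let $L \sse \Sig^*$ be regular, with syntactic morphism $\mu\colon \Sig^* \to M$.
The following assertions are equivalent.
\begin{enumerate}
\item The language $L$ is expressible.
\item The language $L$ is a finite union of products of languages of the forms $\{w\}$, $w^*$, and $\Sig^*$, where $w \in \Sig^*$.
\item For every branching idempotent $e$ and all $p,q,t \in M$, if $peq \in \mu(L)$, then $peteq \in \mu(L)$.
\end{enumerate}
Deciding these assertions is $\NL$-complete if $L$ is given by a deterministic automaton, and $\PSPACE$-complete if it is given by a nondeterministic one.
\end{theorem}

The equivalence is a special case of Theorem~\ref{thm:main}, where the equations may themselves carry regular constraints.
From that theorem we deduce, for example, that it is decidable whether a regular language is expressible with group constraints, or with star-free constraints (Corollary~\ref{cor:variety}).
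Section~\ref{sec:plain} contains the complexity bounds and a second strengthening: if two regular languages are separated by any expressible language, regular or not, then they are separated by a language as in~(2), and this can be tested in~$\NL$.

Our handling of constraints is related to an idea of Diekert, Natterer, and Thumm~\cite{DNT25}.
To pump a solution of a quadratic equation, they insert a word that \emph{stabilizes} the value of the constraint, at a place where the equation does not notice the insertion.
They find such a place on each cycle of a finite solution graph.
We also insert stabilizers, but we take the cycles from the automaton of the language instead.
Two different cycles through one state supply so many places that the equation cannot control them all, whether or not it is quadratic.

Two further ingredients have well-known origins.
The count of the places that an equation does control is due to Plandowski and Rytter~\cite{PR98}, and arguments of this kind also underlie~\cite{KMP00}.
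The passage from~(3) to~(2) adapts the treatment of polynomial closures by Pin and Weil~\cite{PW97} and by Place and Zeitoun~\cite{PZ19}.
Indeed, imposing~(3) on all idempotents of the syntactic semigroup gives the classical description of dot-depth~$1/2$; see also~\cite{GS08}.

\section{Notation and Preliminaries}

The empty word is denoted by $1$, and the length of a word $w$ by $|w|$.
Throughout, $\mu\colon \Sig^* \to M$ is a morphism onto a finite monoid, and $\mu(w)$ is called the \emph{type} of $w$.
A second morphism $\nu\colon \Sig^* \to N$ to a finite monoid will provide the constraints.

\subsection{Branching Idempotents}

\begin{definition}
An idempotent $e \in M$ is \emph{branching} if there are two distinct words of type~$e$ which have the same length.
Otherwise, $e$ is \emph{cyclic}.\dend
\end{definition}

Whether $e$ is branching can be decided by reading two words in parallel and recording their types and whether they have differed.

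\begin{lemma}\label{lem:cyclic}
If $e$ is a cyclic idempotent, then $\mu^{-1}(e)$ is a finite union of languages $uv^*$.
\end{lemma}
\begin{proof}
If $x$ and $y$ have type $e$, then $xy$ and $yx$ have type $e$ and the same length, so $xy = yx$.
Pairwise commuting words are powers of a single word $z$.
Finally, the set of all $i$ with $\mu(z)^i = e$ is ultimately periodic.
\end{proof}

\subsection{Regular Sets and Polynomials}

Suppose that $\mu$ recognizes $L$, which means that $L = \mu^{-1}(\mu(L))$.
For $m,m' \in M$ we write $m \leq_L m'$ if $pmq \in \mu(L)$ implies $pm'q \in \mu(L)$ for all $p,q \in M$.
This relation is a preorder, and it is compatible with multiplication.

\begin{definition}
A \emph{$\nu$-polynomial} is a finite union of finite products of languages of the forms $\{w\}$, $w^*$, and $\nu^{-1}(n)$, where $w \in \Sig^*$ and $n \in N$.
If $N$ is trivial, so that $\nu^{-1}(n) = \Sig^*$, we simply speak of a \emph{polynomial}.\dend
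\end{definition}

Clearly, $\nu$-polynomials are regular, and they are closed under finite unions and products.

\subsection{Factorization Forests}

Words of length at most one have \emph{height} $0$.
A word $w$ has height at most $h+1$ in each of the following cases.
\begin{itemize}
\item It has height at most $h$.
\item It is a product of two words of height at most $h$.
\item It is a product of three or more words of height at most $h$, all of the same idempotent type.
\end{itemize}

\begin{proposition}[Simon~\cite{Sim90}]\label{prop:simon}
There is a number $H$, depending only on $|M|$, such that every word has height at most $H$.
\end{proposition}

\section{Word Equations}

Let $\cX$ be a finite set of variables.
A \emph{system with constraints in $\nu$} is a pair $E = (\cS,c)$, where $\cS$ is a finite set of equations $U = V$ with $U,V \in (\Sig \cup \cX)^*$, and $c\colon \cX \to N$ is a mapping.
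The \emph{size} of $E$ is the total length of all sides of its equations.
A \emph{solution} is a morphism $\sig\colon (\Sig \cup \cX)^* \to \Sig^*$ which fixes the letters of $\Sig$ and has the following properties.
\begin{enumerate}
\item For every equation $U = V$ in $\cS$ we have $\sig(U) = \sig(V)$.
\item For every $X \in \cX$ we have $\nu(\sig(X)) = c(X)$.
\end{enumerate}
We write $L(E,X)$ for the set of words $\sig(X)$, where $\sig$ ranges over the solutions of $E$.

\begin{definition}
A language is \emph{$\nu$-expressible} if it is a finite union of languages $L(E,X)$, where each $E$ is a system with constraints in $\nu$.\dend
\end{definition}

Taking finite unions allows us to leave a variable unconstrained.
If $N$ is trivial, we recover the notion from the introduction, because conjunctions and disjunctions of equations can be encoded in a single equation with additional variables~\cite{KMP00}.

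\begin{lemma}\label{lem:poly}
Every $\nu$-polynomial is $\nu$-expressible.
\end{lemma}
\begin{proof}
It suffices to consider a product $K_1 \cdots K_r$ of basic languages.
We use the equation $X = X_1 \cdots X_r$ and one condition for each $i$.
If $K_i = \{w\}$, we add $X_i = w$; this includes the case $K_i = 1^*$.
If $K_i = \nu^{-1}(n)$, we require $c(X_i) = n$.
If $K_i = w^*$ with $w = z^k$ for a primitive word $z$, we add $Y_i z = z Y_i$ and $X_i = Y_i^k$.
The first of these two equations says that $Y_i \in z^*$.
\end{proof}

\section{Pumping with Stabilizers}\label{sec:pump}

The goal of this section is Proposition~\ref{prop:pump}, which is our only tool for proving inexpressibility.
We first describe an operation on solutions, and then we construct words to which it can be applied.

\subsection{Stabilizers and Cuts}

The following is a right-handed version, for words, of the stabilizers used in~\cite{DNT25}.

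\begin{definition}
A word $s$ is a \emph{stabilizer} of a word $x$ if $\nu(xs) = \nu(x)$.\dend
\end{definition}

A stabilizer of $x$ is also a stabilizer of every word that ends with $x$.
In the absence of constraints, every word stabilizes every word.

\begin{definition}
Let $\sig$ be a solution of $E$.
A word $h$ is \emph{uncut} if, for every side $U$ of an equation of $E$, each occurrence of $h$ in $\sig(U)$ lies within the image of a single occurrence of a variable.
Otherwise, $h$ is \emph{cut}.\dend
\end{definition}

\begin{lemma}[cf.~\cite{PR98}]\label{lem:cut}
If $E$ has size at most $n$ and $\ell \geq 2$, then at most $n\ell$ words of length $\ell$ are cut.
\end{lemma}
\begin{proof}
Let $U = \alpha_1 \cdots \alpha_r$ be a side of an equation, with $\alpha_j \in \Sig \cup \cX$.
Consider the $r-1$ borders between consecutive factors of $\sig(U) = \sig(\alpha_1) \cdots \sig(\alpha_r)$.
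An occurrence of length $\ell$ with no border in its interior lies within some $\sig(\alpha_j)$, and $\alpha_j$ is a variable since $\ell \geq 2$.
There are at most $n$ borders altogether, and each is interior to fewer than $\ell$ occurrences of length $\ell$.
\end{proof}

Let $h_1, \dots, h_k$ be distinct words of the same even length $\ell \geq 2$, and let $s_1, \dots, s_k$ be words.
For $z \in \Sig^*$, we obtain $\iota(z)$ by inserting $s_i$ at the center of every occurrence of $h_i$ in $z$, simultaneously for all $i$.
The occurrences may overlap.
Still, no two of them have the same center, so $\iota(z)$ is well-defined.

\begin{lemma}\label{lem:insert}
Let $\sig$ be a solution of $E$.
Suppose that each $h_i$ is uncut and that $s_i$ is a stabilizer of the first half of $h_i$.
Then $\sig'(X) = \iota(\sig(X))$, for $X \in \cX$, defines a solution of $E$.
\end{lemma}
\begin{proof}
Let $U = \alpha_1 \cdots \alpha_r$ be a side of an equation.
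As the $h_i$ are uncut, their occurrences in $\sig(U)$ are exactly their occurrences within those factors $\sig(\alpha_j)$ for which $\alpha_j$ is a variable.
Hence $\sig'(U) = \iota(\sig(U))$, and $\sig'$ satisfies all equations.

For the constraints, we show that $\nu(\iota(z)) = \nu(z)$ for every word $z$.
Carry out the insertions one at a time, from right to left.
When $s_i$ is inserted, the prefix in front of it has not yet been changed, so it ends with the first half of $h_i$.
Thus $s_i$ stabilizes this prefix, and the value under $\nu$ stays the same.
\end{proof}

\subsection{Generic Words}

Fix $k,d \geq 1$, words $u_0, \dots, u_k$, and for $1 \leq i \leq k$ two distinct words $x_i,y_i$ of length $d$.
For $R \geq 1$ we consider the words
\begin{equation}\label{eq:generic}
w = u_0 w_1 u_1 \cdots w_k u_k \qquad\text{with } w_i \in \{x_i,y_i\}^R.
\end{equation}
They all have the same length $\lambda = kRd + |u_0 \cdots u_k|$.
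Put $m = \lfloor \log_2 \lambda \rfloor + 1$ and $\ell = 2md$.
Each $w_i$ consists of $R$ \emph{blocks} of length $d$, and a \emph{window} is a stretch of $2m$ consecutive blocks of some $w_i$.
We call $w$ \emph{generic} if the word in each window has no other occurrence in $w$.

\begin{lemma}\label{lem:generic}
For every $R$ there is a generic word of the form~\eqref{eq:generic}.
\end{lemma}
\begin{proof}
Choose the $kR$ blocks independently and uniformly at random.
Fix a window, starting at position $a$, and a position $b \neq a$ at which a factor of length $\ell$ starts.
We bound the probability that the two factors coincide.

Let $b < a$.
If they coincide, then every letter in the window equals the letter $a-b$ positions to its left.
By induction from left to right, this determines the content of the window from the prefix of $w$ that precedes it.
But the content is independent of that prefix and uniformly distributed over $2^{2m}$ words.
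The probability is therefore at most $2^{-2m}$.
For $b > a$ the same bound follows by using the suffix behind the window.

There are at most $\lambda^2 < 2^{2m}$ pairs $(a,b)$, so $w$ is generic with positive probability.
\end{proof}

\subsection{A Pumping Property}

\begin{proposition}\label{prop:pump}
Let $K$ be $\nu$-expressible.
For $1 \leq i \leq k$, let $x_i$ and $y_i$ be distinct words with $|x_i| = |y_i|$, and let $s_i$ be a stabilizer of both.
Suppose that
\[
u_0\, \{x_1,y_1\}^+\, u_1 \cdots \{x_k,y_k\}^+\, u_k \sse K.
\]
Then there are $g_i,g_i' \in \{x_i,y_i\}^+$ such that
$u_0\, g_1 s_1 g_1'\, u_1 \cdots g_k s_k g_k'\, u_k \in K$.
\end{proposition}
\begin{proof}
We may assume $k \geq 1$.
Replacing $x_i$ and $y_i$ by suitable powers, we may also assume that all these words have the same length $d$.
Let $n$ bound the sizes of the finitely many systems that define $K$.
Since $m$ and $\ell$ grow only logarithmically with $R$, we can choose $R$ such that
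\[
R - 2m + 1 > n\ell.
\]
Let $w$ be a generic word for this $R$.
Then $w \in K$, so $w = \sig(X)$ for a solution $\sig$ of one of the systems.

Each $w_i$ has $R-2m+1$ windows, and they contain pairwise distinct words of length $\ell$.
By Lemma~\ref{lem:cut}, one of these words, say $h_i$, is uncut.
The words $h_1, \dots, h_k$ are distinct because $w$ is generic.
The first half of $h_i$ ends with $x_i$ or $y_i$, so it is stabilized by $s_i$.
Lemma~\ref{lem:insert} now gives $\iota(w) \in K$.

Each $h_i$ occurs exactly once in $w$, and its center lies between two blocks of $w_i$.
Thus $\iota(w)$ has the required form.
\end{proof}

\begin{example}\label{ex:ab}
Let $\Sig = \{a,b,c\}$.
Taking $x_1 = a$, $y_1 = b$, and $s_1 = c$, we see that every expressible language containing $\{a,b\}^*$ also contains a word with the letter $c$.
This recovers the fact that $\{a,b\}^*$ is not expressible.
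Likewise, $x_1 = aa$, $y_1 = bb$, and $s_1 = a$ show that the set of words of even length is not expressible.
\end{example}

\section{The Main Result}\label{sec:main}

Proposition~\ref{prop:pump} says that an equation cannot prevent insertions at a branching idempotent.
We now show that this is the only obstruction.
For an idempotent $e \in M$ let
\[
C_e = \nu^{-1}\bigl(\nu(\mu^{-1}(e))\bigr)
\]
be the set of words which the constraints cannot tell apart from some word of type $e$.
It is a $\nu$-polynomial.

\subsection{Covering by Polynomials}

We write $I$ for the union of the ideals $MeM$, where $e$ ranges over the branching idempotents.

\begin{lemma}\label{lem:cover}
For every $m \in M$ there is a $\nu$-polynomial $P_m \supseteq \mu^{-1}(m)$ with the following properties.
\begin{enumerate}
\item Let $\leq$ be a preorder on $M$, compatible with multiplication, such that $e \leq e\mu(s)e$ for every branching idempotent $e$ and every $s \in C_e$.
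Then $m \leq \mu(w)$ for all $w \in P_m$.
\item If $m \notin I$, then $P_m = \mu^{-1}(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_{0,m}$ be the set of words of type $m$ and length at most one, and define
\[
P_{h+1,m} = P_{h,m} \;\cup \bigcup_{m_1m_2 = m} P_{h,m_1}P_{h,m_2} \;\cup\; Q_{h,m},
\]
where
\[
Q_{h,m} =
\begin{cases}
P_{h,m}\, C_m\, P_{h,m} & \text{if $m$ is a branching idempotent,}\\
\mu^{-1}(m) & \text{if $m$ is a cyclic idempotent,}\\
\emptyset & \text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:cyclic}, all these languages are $\nu$-polynomials.

By induction on $h$, the language $P_{h,m}$ contains every word of type $m$ and height at most $h$.
Indeed, consider a product $w_1 \cdots w_r$ of $r \geq 3$ words of height at most $h$ and of branching idempotent type $m$.
Then $w_1,w_r \in P_{h,m}$, and $w_2 \cdots w_{r-1}$ has type $m$ and so belongs to $C_m$.
The other cases are immediate.
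With $H$ as in Proposition~\ref{prop:simon}, the language $P_m = P_{H,m}$ thus contains $\mu^{-1}(m)$.

We prove both properties for $P_{h,m}$ by induction on $h$.
For~(1), only the branching case needs an argument.
If $w = w_1 s w_2$ with $w_1,w_2 \in P_{h,m}$ and $s \in C_m$, then
\[
m \leq m\mu(s)m \leq \mu(w_1)\mu(s)\mu(w_2) = \mu(w).
\]
For~(2), let $m \notin I$.
Then $m$ is not a branching idempotent, and $m = m_1m_2$ implies $m_1,m_2 \notin I$.
Hence $P_{h,m} \sse \mu^{-1}(m)$ for all $h$.
\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{thm:main}
Let $\mu\colon \Sig^* \to M$ be a morphism onto a finite monoid which recognizes $L$, and let $\nu\colon \Sig^* \to N$ be any morphism to a finite monoid.
The following assertions are equivalent.
\begin{enumerate}
\item The language $L$ is $\nu$-expressible.
\item The language $L$ is a $\nu$-polynomial.
\item We have $e \leq_L e\mu(s)e$ for every branching idempotent $e \in M$ and every $s \in C_e$.
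\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad $(1) \Rightarrow (3)$.}
Let $x$ and $y$ be distinct words of type $e$ and of equal length.
Since $s \in C_e$, there is a word $z$ of type $e$ with $\nu(z) = \nu(s)$.
Choose $r \geq 1$ such that $\nu(z)^r$ is idempotent, and put
\[
x_1 = xz^r, \qquad y_1 = yz^r, \qquad s_1 = sz^{r-1}.
\]
The words $x_1$ and $y_1$ are distinct, of equal length, and of type $e$.
As $\nu(s_1) = \nu(z)^r$, the word $s_1$ stabilizes both.

Now let $u$ and $v$ be words with $\mu(u)e\mu(v) \in \mu(L)$.
Then $u\{x_1,y_1\}^+v \sse L$.
By Proposition~\ref{prop:pump}, there are words $g$ and $g'$ of type $e$ with $ugs_1g'v \in L$.
This word has type $\mu(u)e\mu(s)e\mu(v)$, which proves~(3).

\emph{Ad $(3) \Rightarrow (2)$.}
Apply Lemma~\ref{lem:cover} to the preorder $\leq_L$.
If $m \in \mu(L)$ and $w \in P_m$, then $m \leq_L \mu(w)$, and so $w \in L$.
Hence $L$ is the union of the $P_m$ with $m \in \mu(L)$.

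\emph{Ad $(2) \Rightarrow (1)$.}
This is Lemma~\ref{lem:poly}.
\end{proof}

For trivial $N$ we have $C_e = \Sig^*$, and we obtain the equivalence in Theorem~\ref{thm:intro}.

\subsection{Constraints from a Variety}

Let $\pv{V}$ be a variety of finite monoids, that is, a class closed under submonoids, homomorphic images, and finite direct products.
A language is \emph{expressible with constraints in $\pv{V}$} if it is $\nu$-expressible for some $\nu\colon \Sig^* \to N$ with $N \in \pv{V}$.

A language $K$ \emph{separates} $L_1$ from $L_2$ if $L_1 \sse K$ and $K \cap L_2 = \emptyset$.
The \emph{separation problem} for $\pv{V}$ asks whether two given regular languages are separated by a language recognized in $\pv{V}$.
As in~\cite{PZ19}, we call $(e,t) \in M \times M$ a \emph{$\pv{V}$-pair} if no such language separates $\mu^{-1}(e)$ from $\mu^{-1}(t)$.

\begin{corollary}\label{cor:variety}
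A language $L$ recognized by $\mu$ is expressible with constraints in $\pv{V}$ if and only if $e \leq_L ete$ for every $\pv{V}$-pair $(e,t)$ in which $e$ is a branching idempotent.
In particular, this property is decidable whenever the separation problem for $\pv{V}$ is decidable.
\end{corollary}
\begin{proof}
Suppose that $L$ is $\nu$-expressible with $N \in \pv{V}$, and let $(e,t)$ be such a pair.
The language $C_e$ is recognized by $\nu$ and contains $\mu^{-1}(e)$, so it contains a word of type $t$.
Theorem~\ref{thm:main} gives $e \leq_L ete$.

Conversely, for each $(e,t)$ which is not a $\pv{V}$-pair, choose a morphism into a member of $\pv{V}$ that recognizes a separating language.
Let $\nu$ be the product of these finitely many morphisms.
Then $(e,\mu(s))$ is a $\pv{V}$-pair for every idempotent $e$ and every $s \in C_e$.
So assertion~(3) of Theorem~\ref{thm:main} holds.
\end{proof}

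Separation is decidable for finite groups~\cite{Ash91,Alm99}, for aperiodic monoids~\cite{Hen88,Alm99}, and for $\mathcal{J}$-trivial monoids~\cite{PRZ13}.
The corollary therefore covers group constraints, star-free constraints, and piecewise testable constraints.

\section{Equations without Constraints}\label{sec:plain}

From now on, $N$ is trivial.
We translate the characterization into a condition on automata, and we do so in the more general setting of separation.

\subsection{A Finer Covering}

Let $\Pi$ be the submonoid of $M \times M$ generated by the pairs $(m,m)$ with $m \in M$ and the pairs $(e,ete)$ with $e$ a branching idempotent and $t \in M$.
This relation need not be transitive, so Lemma~\ref{lem:cover}\,(1) does not apply to it.

\begin{lemma}\label{lem:fine}
Suppose that only the empty word has type $1$.
Then there is a finite set of polynomials such that every word $w$ belongs to a member $K_w$ of this set with $(\mu(w),\mu(w')) \in \Pi$ for all $w' \in K_w$.
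\end{lemma}
\begin{proof}
The hypothesis implies $1 \notin I$.
Let $T = \mu^{-1}(M \setminus I)$, and for $m \in I$ let $B_m = \mu^{-1}(m) \cap T\Sig$.
This is a finite union of languages $\mu^{-1}(m')a$ with $m' \notin I$ and $a \in \Sig$.
By Lemma~\ref{lem:cover}\,(2), it is a polynomial.
Moreover,
\begin{equation}\label{eq:mtm}
(m,mtm) \in \Pi \qquad\text{for all } m \in I \text{ and } t \in M,
\end{equation}
because $m = peq$ implies $mtm = p \cdot e(qtp)e \cdot q$.

By repeatedly removing the shortest prefix whose type is in $I$, we write $w = p_1 \cdots p_k z$ with $z \in T$ and $p_i \in B_{m_i}$, where $m_i = \mu(p_i) \in I$.
Give the index $i$ the label $(\mu(p_1 \cdots p_{i-1}), m_i)$.
We split $\{1,\dots,k\}$ into consecutive intervals $[i_1,j_1], \dots, [i_r,j_r]$, choosing $j_h$ as the last index that has the same label as $i_h$.
The labels of $i_1, \dots, i_r$ are distinct, so $r \leq |M|^2$.
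Put
\[
K_w = D_1 \cdots D_r\, \mu^{-1}(\mu(z)), \qquad
D_h =
\begin{cases}
B_{m_{i_h}} & \text{if } i_h = j_h,\\
B_{m_{i_h}} \Sig^* B_{m_{i_h}} & \text{if } i_h < j_h.
\end{cases}
\]
This is a polynomial containing $w$, and only finitely many such languages arise.

Since $i_h$ and $j_h$ have the same label, $\mu(p_1 \cdots p_{j_h}) = \mu(p_1 \cdots p_{i_h - 1})\, m_{i_h}$.
It follows by induction that $\mu(w) = m_{i_1} \cdots m_{i_r}\mu(z)$.
By~\eqref{eq:mtm}, we have $(m_{i_h},\mu(v)) \in \Pi$ for every $v \in D_h$.
Multiplying these pairs proves the lemma.
\end{proof}

\subsection{Separation}

Let $\cA_1$ and $\cA_2$ be nondeterministic finite automata without empty transitions, accepting $L_1$ and $L_2$.
We define a graph $\cG$ whose vertices are the pairs $(p,q)$ of a state of $\cA_1$ and a state of $\cA_2$.
It has two kinds of edges.
\begin{itemize}
\item There is an edge from $(p,q)$ to $(p',q')$ labeled $a \in \Sig$ if both automata have the corresponding transitions.
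\item There is a \emph{jump} from $(p,q)$ to $(p,q')$ if $q'$ is reachable from $q$ and there are two distinct words of equal length, each of which labels a cycle at $p$, a cycle at $q$, and a cycle at $q'$.
\end{itemize}
A path in $\cG$ is \emph{accepting} if it leads from a pair of initial states to a pair of final states.

\begin{theorem}\label{thm:sep}
The following assertions are equivalent, and they can be decided in $\NL$.
\begin{enumerate}
\item Some expressible language separates $L_1$ from $L_2$.
\item Some polynomial separates $L_1$ from $L_2$.
\item The graph $\cG$ has no accepting path.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad $(1) \Rightarrow (3)$.}
Suppose that there is an accepting path with $k$ jumps, and let $u_0, \dots, u_k$ be the words read before, between, and after them.
Let $x_i,y_i$ be the two words belonging to the $i$-th jump, and let $s_i$ label a path in $\cA_2$ between its two states.
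Then
\[
u_0\{x_1,y_1\}^+u_1 \cdots \{x_k,y_k\}^+u_k \sse L_1,
\]
while $u_0 g_1s_1g_1' u_1 \cdots g_ks_kg_k' u_k \in L_2$ for all $g_i,g_i' \in \{x_i,y_i\}^+$.
By Proposition~\ref{prop:pump}, every expressible language containing $L_1$ meets $L_2$.

\emph{Ad $(3) \Rightarrow (2)$.}
Let $\mu(w)$ record the relations which $w$ induces on the states of the two automata, and whether $w$ is empty.
Let $K$ be the union of the polynomials $K_w$ from Lemma~\ref{lem:fine} with $w \in L_1$.
It is a polynomial containing $L_1$.
Suppose that some $w' \in L_2$ belongs to $K_w$ with $w \in L_1$.
By the definition of $\Pi$,
\[
\mu(w) = a_0e_1a_1 \cdots e_ka_k
\qquad\text{and}\qquad
\mu(w') = a_0\, e_1t_1e_1\, a_1 \cdots e_kt_ke_k\, a_k
\]
for some $a_i,t_i \in M$ and branching idempotents $e_i$.
Choose words $v_i$ and $s_i$ of types $a_i$ and $t_i$, and distinct words $x_i,y_i$ of type $e_i$ and of equal length.
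Then $\cA_1$ and $\cA_2$ accept, respectively,
\[
v_0\, x_1x_1\, v_1 \cdots x_kx_k\, v_k
\qquad\text{and}\qquad
v_0\, x_1x_1\, s_1\, x_1x_1\, v_1 \cdots x_kx_k\, s_k\, x_kx_k\, v_k.
\]
If an idempotent relation on a finite set contains $(p,p')$, then it contains $(p,r)$, $(r,r)$, and $(r,p')$ for some $r$; this is seen by taking a repeated element in a long chain from $p$ to $p'$.
We may therefore choose accepting runs in which the state in the middle of each displayed factor $x_ix_i$ carries a cycle labeled $x_i$, and hence also one labeled $y_i$.
Call these states $p_i$ in $\cA_1$ and $q_i,q_i'$ in $\cA_2$.

Now read $v_0x_1$ in $\cG$, jump from $(p_1,q_1)$ to $(p_1,q_1')$, read $x_1v_1x_2$, and continue in this way, ending with $x_kv_k$.
(If $k = 0$, just read $v_0$.)
This is an accepting path, contradicting~(3).
So $K \cap L_2 = \emptyset$.

\emph{Ad $(2) \Rightarrow (1)$.}
This is Lemma~\ref{lem:poly}.

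Finally, a jump is verified by a reachability test and by guessing the two words letter by letter, while storing a constant number of states and one bit.
Thus the negation of~(3) is in $\NL$, and $\NL$ is closed under complement.
\end{proof}

\subsection{Complexity}

The next corollary completes the proof of Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:complexity}
Expressibility of a regular language is $\NL$-complete for deterministic automata and $\PSPACE$-complete for nondeterministic automata.
The lower bounds hold over a three-letter alphabet.
\end{corollary}
\begin{proof}
A language is expressible if and only if an expressible language separates it from its complement.
For a deterministic automaton, Theorem~\ref{thm:sep} therefore gives membership in $\NL$.
For a nondeterministic automaton, we run the same algorithm on the subset automaton, which is generated on the fly in polynomial space.

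For the lower bounds, let $\Sig = \{a,b,c\}$ and $A = \{a,b\}^*$.
By Example~\ref{ex:ab}, the language $A$ is not expressible.
If $K$ is expressible, then so is every quotient $u^{-1}K = \{v \mid uv \in K\}$, by means of an additional equation $X = uX'$.
Now let $L \sse A$.
\begin{itemize}
\item The language $LcA$ is empty if $L$ is empty, and otherwise it has $A$ as a quotient.
This reduces the emptiness problem for deterministic automata, which is $\NL$-hard, to expressibility.
\item The language $A \cup Lc\Sig^* \cup AcA$ equals $\Sig^*$ if $L = A$.
If $w \in A \setminus L$, then its quotient by $wc$ is $A$.
This reduces the universality problem for nondeterministic automata, which is $\PSPACE$-hard, to expressibility.
\end{itemize}
Both reductions can be computed in logarithmic space.
\end{proof}

\subsection{Examples}

We close with a few applications of the criteria.
\begin{itemize}
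\item A polynomial that avoids some factor cannot involve $\Sig^*$.
So a thin regular language is expressible if and only if it is a finite union of products of languages $\{w\}$ and $w^*$.
This recovers the thin case treated in~\cite{DGGKM24}.
\item Over $\Sig = \{a,b\}$, the language $\Sig^*b(aa)^*b\Sig^*$ is expressible, although it is not star-free.
Its complement is not expressible: apply Proposition~\ref{prop:pump} with $x_1 = abab$, $y_1 = aaab$, and $s_1 = bb$.
\item The language $\{a,b\}^*$ over $\{a,b,c\}$ is not expressible even with group constraints.
If $\nu$ maps to a group of order $r$, then $c^r$ is a stabilizer of $a$ and $b$.
\item The set of words of even length is not expressible even with star-free constraints.
If $\nu$ maps to an aperiodic monoid and $r$ is large, then $a$ is a stabilizer of $a^{2r}$ and of $ba^{2r-1}$.
\end{itemize}

\section{Conclusion and Open Problems}

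Word equations express no regular languages beyond those obtained from words, stars of single words, and the given constraints by unions and products.
The reason is that an equation controls only linearly many factors of each length, whereas a branching idempotent offers exponentially many.
At every other factor a stabilizer may be inserted.

Our separation result is restricted to equations without constraints, because the pairs in~\eqref{eq:mtm} ignore the value of the inserted word under $\nu$.

\begin{problem}
Is it decidable whether two regular languages are separated by a $\nu$-expressible language, and does a $\nu$-polynomial always suffice?
\end{problem}

Equations also express relations, such as the prefix order and the lexicographic order, while equality of lengths is not expressible~\cite{BS88}.
For relations, an insertion may shift one component against another, which has no counterpart in the case of languages.

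\begin{problem}
Is it decidable whether a synchronous rational relation is expressible by word equations?
\end{problem}

Lastly, the systems in Lemma~\ref{lem:poly} use some variables more than twice.
The solution graphs studied in~\cite{DNT25} may help to understand whether this is necessary.

\begin{problem}
Which regular languages are expressible by quadratic word equations?
\end{problem}

\end{document}
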